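# Erdmann's theorem for restricted Lie algebras and Frobenius–Lusztig kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann proved that every stable Auslander–Reiten component of a wild block of a finite group has tree class $A_\infty$. We prove the same statement for all reduced enveloping algebras of all restricted Lie algebras, for all Frobenius kernels of reductive groups, and for all Frobenius–Lusztig kernels. The first case is an instance of a theorem on self-injective algebras whose cohomology is finite over classes of degree two.

## 1. Introduction

Throughout, $k$ is algebraically closed and modules are finite-dimensional. A *component* is a connected component of the stable Auslander–Reiten quiver. We write $\bar A$ for the direct sum of the simple $A$-modules.

Webb [W] showed that the tree class of a component of a group algebra is a finite or infinite Dynkin diagram or a Euclidean diagram. Erdmann [E1] showed that only $A_\infty$ occurs in a wild block. To my knowledge, the best previous results towards a Lie-theoretic analogue are the following.

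* For restricted Lie algebras, Erdmann [E2] settled the case of a local restricted enveloping algebra. Farnsteiner obtained results for special classes, including nilpotent Lie algebras [F1] and Lie algebras of reductive groups [F2].
* For Frobenius kernels of reductive groups, Farnsteiner [F3] proved Webb's theorem and classified the Euclidean components. The classes $A_\infty^\infty$ and $D_\infty$ remained possible in complexity two; compare [F4, §8.2].
* For Frobenius–Lusztig kernels with $\mathfrak g\ne\mathfrak{sl}_2$, Külshammer [K1] reduced the possibilities to $A_\infty$, $A_\infty^\infty$ and $D_\infty$, using [KZ]. He obtained $A_\infty$ for components of the small quantum group that contain a module for the big quantum group, and for gradable components of its Borel part [K2].
* Bergh and Erdmann [BE] settled a class of quantum complete intersections.

We prove two theorems.

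**Theorem A.** *Let $A$ be a finite-dimensional self-injective algebra whose Nakayama functor has finite order. Suppose that $\operatorname{Ext}^*_A(\bar A,\bar A)$ is a finite module over the algebra generated by $HH^2(A)$. Then a block having an infinite component of tree class other than $A_\infty$ is tame. Hence every component of a wild block is $\mathbb ZA_\infty$ or a tube.*

**Corollary.** *Let $\mathfrak g$ be any finite-dimensional restricted Lie algebra, in any positive characteristic, and let $\chi\in\mathfrak g^*$. Every component of a wild block of $U_\chi(\mathfrak g)$ has tree class $A_\infty$.*

For the Frobenius–Lusztig kernels $U_\zeta(G_r)$ we make only the standing assumptions of [D1, D2]. The order $\ell\ge3$ of $\zeta$ is odd and $\operatorname{char}k\neq2$. In type $G_2$, also $3\nmid\ell$ and $\operatorname{char}k\ne3$. In characteristic zero, $r=0$.

**Theorem B.** *Let $U$ be either $\operatorname{Dist}(G_r)$, for a connected reductive group $G$ in positive characteristic, or a Frobenius–Lusztig kernel $U_\zeta(G_r)$. Every infinite component of $U$ is a tube, $\mathbb ZA_\infty$, or the Kronecker component $\mathbb Z\tilde A_{12}$. The last occurs only in tame blocks, and only if the root system has a component of type $A_1$.*

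Theorem B does not assume finite generation of cohomology for $U_\zeta(G_r)$. We do not settle the question for arbitrary finite group schemes; Corollary 3.3 gives a partial result that applies to them.

Both theorems rest on Theorem 3.2. It shows that a component of class $A_\infty^\infty$ or $D_\infty$ produces a tube which, together with its shifts, is orthogonal to all other periodic modules. The idea of testing irreducible maps against periodic modules is Erdmann's [E1]. Steps 2 and 3 of the proof are related to work of Krause [Kr] and Brenner [Br]. The use of algebraic group actions follows [F2, K1].

## 2. Preliminaries

### 2.1. Notation

Let $A$ be self-injective, with Nakayama functor $\nu$. We work in the stable category, with $[1]=\Omega^{-1}$ and $\tau=\nu[-2]$. Put
$$(M,N)=\underline{\operatorname{Hom}}_A(M,N),\qquad \langle M,N\rangle=\dim(M,N).$$
If $S$ is simple and $M$ has no projective summand, then $\langle S,M\rangle$ and $\langle M,S\rangle$ are the multiplicities of $S$ in the socle and top of $M$.

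The Serre functor is $\mathbb S=\tau[1]$. Thus $(M,N)$ and $(N,\mathbb SM)$ are dual under the pairing
$$\operatorname{tr}(g f)=\operatorname{tr}(\mathbb S(f)\,g)\qquad(f:M\to N,\ g:N\to\mathbb SM).$$
Write the Auslander–Reiten (AR) triangle ending at $N$ as $\tau N\to\vartheta N\to N\to\mathbb SN$, and call its last map an *AR class*. An AR class has nonzero trace. Its composite, on either side, with a non-isomorphism between indecomposables is zero.

For a function $\varphi$ on indecomposables, extended to direct sums, put
$$\partial\varphi(N)=\varphi(N)+\varphi(\tau N)-\varphi(\vartheta N).$$
Call $\varphi$ *additive* if $\partial\varphi=0$ and *subadditive* if $\partial\varphi\ge0$. The dimension of a homological or cohomological functor is subadditive. For indecomposable $Z$,
$$\partial\langle Z,-\rangle(N)=\mathbf 1_{N\cong Z}+\mathbf 1_{N\cong Z[1]}.\tag{1}$$

We always assume that $\nu$ has finite order. Then $\tau$-periodicity and $\Omega$-periodicity agree, and we say *periodic*. We use two further conditions.

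* **(P1)** For each $M\neq0$ in the stable category there is a periodic $Z$ with $(Z,M)\ne0$.
* **(P2)** An indecomposable $M$ with $\dim\tau^nM$ bounded for $n\in\mathbb Z$ is periodic.

In (P1) we may take $\tau Z\cong Z$, by summing over the orbit.

### 2.2. Tree classes

We use the results of Happel, Preiser and Ringel [HPR]. An infinite component containing a periodic module is a tube. Under (P1), formula (1) gives a positive $\tau$-invariant additive function on every non-periodic component. Its tree class is therefore one of
$$A_\infty,\quad A_\infty^\infty,\quad D_\infty,\quad \tilde A_{12},\quad \tilde D_n,\quad \tilde E_n.$$
Such a function is unique up to a scalar. It is proportional to quasi-length in class $A_\infty$ and is bounded in the other classes.

Call a non-periodic component $\Theta$ *flat* if its class is $A_\infty^\infty$, $D_\infty$ or $\tilde A_{12}$. In class $D_\infty$, the modules in the two end orbits are called *leaves*. An irreducible map between indecomposables of a flat component is *balanced* if neither module is a leaf. A nonnegative $\tau$-invariant additive function is constant on the non-leaves and takes half that value on the leaves.

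In a flat component there is a sequence $(E_i)_{i\in\mathbb Z}$ with
$$\vartheta E_i\cong E_{i+1}\oplus\tau E_{i-1},\tag{2}$$
such that every module of $\Theta$ is a summand of some $\tau^jE_i$. The $E_i$ are indecomposable, with one exception in class $D_\infty$: there one term is a sum of two leaves, and the sequence reflects at that term.

Let $\varphi\ge0$ be subadditive on $\Theta$. Summing $\partial\varphi(\tau^bE_{a-b})\ge0$ over $0\le a,b<n$ gives
$$\varphi(E_n)+\varphi(\tau^nE_{-n})\le\varphi(E_0)+\varphi(\tau^nE_0).$$
If $\varphi$ is bounded on one $\tau$-orbit, then it is bounded on each $\tau$-orbit. The displayed inequality and its $\tau$-translates then show that it is bounded on all of $\Theta$.

Let $\mathcal B_\Theta$ consist of the objects $Z$ such that $\langle-,Z[j]\rangle$ is bounded on $\Theta$ for each $j$. This is a thick subcategory, and it contains all periodic modules.

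**Lemma 2.1.** *Let $\Theta=\mathbb Z\Delta$, where $\Delta$ is $\tilde D_n$ or $\tilde E_n$.*

1. *A nonnegative subadditive function on $\Theta$ with finite support is zero.*
2. *Under (P2), $\Theta$ contains the radical of an indecomposable projective module.*
3. *Some $M\in\Theta$ satisfies $\langle M,\tau^{-n}M\rangle\le n/2+O(1)$ for $n\ge0$.*

*Proof.* Let $\delta$ be the minimal positive additive integer function on $\Delta$. Let $\lambda:\Theta\to\mathbb Z$ increase by one along arrows. Given $\varphi\geq0$, put $\Phi(n)=\sum_{\lambda(N)=n}\delta(N)\varphi(N)$. Then
$$\Phi(n)-2\Phi(n-1)+\Phi(n-2)=\sum_{\lambda(N)=n}\delta(N)\,\partial\varphi(N).$$
So $\Phi$ is convex when $\varphi$ is subadditive, which proves part 1. If part 2 failed, dimension would be additive on $\Theta$. Its $\Phi$ would be affine and nonnegative, hence constant, contradicting (P2).

For part 3, take $\delta(M)=1$ and $\varphi=\langle M,-\rangle$. We may assume that $\varphi(\tau^{-n}M)$ is unbounded for $n\ge0$. By (1), $\Phi$ has integer slopes $s_-\le0$ near $-\infty$ and $s_+$ near $+\infty$, with
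$$s_+-s_-=1+\mathbf 1_{M[1]\in\Theta}.$$
If $M[1]\in\Theta$, Serre duality gives $\varphi(\tau^{n+1}M[1])=\varphi(\tau^{-n}M)$, so $s_-\le-1$. In either case $s_+\le1$.

For large $n$, the restrictions of $\varphi$ to the levels $\lambda=n$ satisfy $\varphi_{n+1}+\varphi_{n-1}=C\varphi_n$, where $C$ is the adjacency matrix of $\Delta$. The eigenvalues $\pm2$ of $C$ are simple, with eigenvectors $\delta$ and $\delta$ with alternating signs. The other eigenvalues lie in $(-2,2)$ and contribute bounded terms. Hence, as $\lambda(N)\to\infty$,
$$\varphi(N)=\frac{2\delta(N)\,\Phi(\lambda(N))}{\sum_{v\in\Delta}\delta(v)^2}+O(1).$$
The denominator is at least $8$, and $\tau^{-1}$ raises $\lambda$ by $2$. ∎

### 2.3. Tubes

Let $Y$ be quasi-simple in a tube that receives a nonzero map from some non-periodic indecomposable. For $0\le a\le b$, let $Y_{a,b}$ be the module in the tube with quasi-composition factors $\tau^aY,\dots,\tau^bY$ and quasi-top $\tau^aY$. Put $Y_{a+1,a}=0$.

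By completing right almost split maps to triangles successively, choose irreducible maps
$$q:Y_{a,b+1}\to Y_{a,b},\qquad \iota:Y_{a+1,b}\to Y_{a,b}$$
with $q\iota=\iota q$ which form the AR triangles
$$Y_{a+1,b+1}\to Y_{a,b+1}\oplus Y_{a+1,b}\to Y_{a,b}\to .$$
Let $\pi:Y_{a,b}\to Y_{a,a}$ be the composite of the maps $q$.

For a non-periodic indecomposable $M$, the functor $(M,-)$ turns these triangles into bicartesian squares. Pasting the squares gives exact sequences
$$0\to(M,Y_{a+1,b})\xrightarrow{\iota}(M,Y_{a,b})\xrightarrow{\pi}(M,Y_{a,a})\to0.\tag{3}$$
In particular $\pi\ne0$. Also $\langle M,-\rangle$, and by Serre duality $\langle-,M\rangle$, is additive over quasi-composition factors.

Let $(Z,Y)^\infty$ be the space of maps $Z\to Y$ that factor through $\pi:Y_{0,b}\to Y$ for every $b$. For indecomposable $Z$,
$$\operatorname{codim}\,(Z,Y)^\infty=\begin{cases}1&\text{if }Z\cong Y_{0,b}\text{ for some }b,\\0&\text{otherwise.}\end{cases}\tag{4}$$
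Indeed, a non-isomorphism $Z\to Y_{0,b}$ factors through $(q,\iota)$, and $\pi\iota=0$. This gives the upper bounds. Moreover, $\pi=\pi qs$ with $s:Y_{0,b}\to Y_{0,b+1}$ is impossible, because $qs$ is nilpotent.

### 2.4. Supports

Suppose that $\operatorname{Ext}^*(\bar A,\bar A)$ is finite over a finitely generated, connected, evenly graded commutative algebra $R$ acting through $HH^*(A)$. Then each $M$ has a support $V(M)\subseteq\operatorname{Proj}R$, with the following standard properties [SS, EHSST].

* $\operatorname{Ext}^*(M,N)$ is finite over $R$ and supported in $V(M)\cap V(N)$. Equality holds if $M=N$ or if one of them is $\bar A$.
* $V(M)$ is empty exactly when $M$ is projective, and finite exactly when $M$ is periodic. The complexity of $M$ is $\dim V(M)+1$.
* Support is invariant under shifts and constant on components.
* For homogeneous $\xi\in R$, the cone of $\xi_M:M\to M[\deg\xi]$ has support $V(M)\cap\{\xi=0\}$.

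These imply (P2). They also imply (P1): iterated cones give a nonzero periodic $Z$ in the thick subcategory generated by $M$, and then $(Z[j],M)\neq0$ for some $j$.

Finally, for flat $\Theta$,
$$V(Z)\cap V(\Theta)\text{ finite}\ \Longrightarrow\ Z\in\mathcal B_\Theta.\tag{5}$$
To see this, fix $M\in\Theta$. The groups $\operatorname{Ext}^n(\nu^iM,Z)$ and $\operatorname{Ext}^n(Z,\nu^iM)$ have bounded dimension. By Serre duality, $\langle-,Z[j]\rangle$ is bounded on the $\tau$-orbit of $M$.

## 3. Isolated tubes

We first record the triangulated form of a classical property of irreducible maps [ARS, V.5].

**Lemma 3.1.** *Let $E\xrightarrow{f}N\xrightarrow{g}X\xrightarrow{h}E[1]$ be a triangle, with $f$ an irreducible map between indecomposables. If $u:Z\to X$ and $hu\ne0$, then $g$ factors through $u$. Dually, if $v:X\to Z$ and $vg\ne0$, then $h$ factors through $v$. Moreover, $X$ is indecomposable.*

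*Proof.* Complete $hu$ to a triangle $E\to N'\to Z\to E[1]$. There is a morphism from it to the given triangle which is the identity on $E$ and is $u$ on $Z$. So $f$ factors as $E\to N'\to N$. The first map is not split mono, since $hu\ne0$. Hence the second is split epi, and $g$ factors through $u$.

The inclusion of a nonzero summand of $X$ cannot factor through $g$, since this would make $g$ split mono and $f=0$. So $g$ factors through every nonzero summand. As $g\neq0$, $X$ is indecomposable. ∎

**Theorem 3.2.** *Assume (P1) and (P2). Let $X$ be the cone of a balanced map in a flat component $\Theta$. Then $X$ is quasi-simple in a tube $\mathcal T$, and every indecomposable $Z\in\mathcal B_\Theta$ satisfies*
$$\sum_{Y\in\mathcal T\ \text{quasi-simple}}\langle Z,Y\rangle\ \le\ \mathbf 1_{Z\in\mathcal T}+\mathbf 1_{Z[1]\in\mathcal T}.\tag{6}$$

*Proof.* By Serre duality, the hypotheses and conclusion are invariant under passage to $A^{\rm op}$. In class $D_\infty$ we may therefore assume that the map points towards the fork. In all cases we can then write it as $f_0:E_1\to E_0$, where (2) holds and $E_i$ is indecomposable for $i\ge0$. Let its triangle be $(f_0,g_0,h_0)$.

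*Step 1: $X$ lies in a tube.* Choose $W\cong\tau W$ with $(W,X)\ne0$. For each $j$ we have $\langle W[j],E_1\rangle=\langle W[j],E_0\rangle$. So the map $(W[j],f_0)$ is injective if and only if it is surjective. After shifting $W$, we therefore find $u:W\to X$ with $h_0u\ne0$. By Lemma 3.1, $g_0$ factors through $W$.

Dually, $h_0$ factors through some $W'\cong\tau W'$. Applying $\tau^n$ gives
$$\langle\bar A,\tau^nX\rangle\le\langle\bar A,W\rangle+\langle\bar A,W'\rangle\qquad(n\in\mathbb Z).$$
By (P2), $X$ is periodic. Its block is representation-infinite, so its component is infinite and is a tube.

*Step 2: $X$ is quasi-simple.* Suppose that $X=Y_{0,b}$ with $b\ge1$. The irreducible map $\iota:Y_{1,b}\to X$ cannot factor through the non-periodic module $E_0$. Hence $g_0$ factors through $\iota$, and $\pi g_0=0$. So $\pi$ factors through $E_1[1]$. By (4) it then lies in $(X,Y)^\infty$, which we showed to be impossible.

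*Step 3: a compatible sequence of irreducible maps.* We construct triangles
$$E_{i+1}\xrightarrow{f_i}E_i\xrightarrow{g_i}X_i\xrightarrow{h_i}E_{i+1}[1],\qquad X_i=\tau^iX,$$
with $f_i$ irreducible and with the following property.

> $(*)$ If $v:E_{i+1}\to X_{i+1}$ and $v[1]h_i$ is an AR class, then $g_{i+1}$ factors through $v$.

Given $f_i$, complete it to an AR triangle
$$E_{i+1}\to E_i\oplus\tau^{-1}E_{i+2}\to\tau^{-1}E_{i+1}\xrightarrow{w}E_{i+1}[1].$$
The octahedral axiom gives a triangle
$$\tau^{-1}E_{i+2}\xrightarrow{\tilde f}\tau^{-1}E_{i+1}\xrightarrow{\tilde g}X_i\to$$
with $\tilde f$ irreducible and $h_i\tilde g=w$. Put $f_{i+1}=\tau\tilde f$ and $g_{i+1}=\tau\tilde g$.

To prove $(*)$, we may assume by Lemma 3.1 that $v=g_{i+1}s$ for an endomorphism $s$ of $E_{i+1}$. Then
$$0\ne\operatorname{tr}(v[1]h_i)=\operatorname{tr}(\mathbb S(\tilde g)\,s[1]\,h_i)=\operatorname{tr}(s[1]\,w).$$
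So $s$ is invertible, which proves $(*)$.

*Step 4: a counting argument.* Let $m$ be the rank of $\mathcal T$ and let $Z\in\mathcal B_\Theta$ be indecomposable. Fix a residue class of $i$ modulo $m$, and identify all $X_i$ in this class with one module $Y$. Let $u:Z^d\to Y$ have as components a basis of $(Z,Y)^\infty$. Call $i$ *bad* if $h_iu\ne0$. We show that only finitely many $i$ are bad.

Fix $n$. A *cone map* out of $E_j$ will mean $g_j$ followed by an isomorphism.

*Claim.* Let $y:E_j\to Y_{a,n}$ with $a<n$, and suppose that $\pi y$ is a cone map. Then there are an endomorphism $t$ of $E_{j+1}$ and a map $y':E_{j+1}\to Y_{a+1,n}$ such that $yf_jt=\iota y'$ and $\pi y'$ is a cone map.

Since $\pi yf_j=0$, (3) gives $yf_j=\iota y''$ for some $y''$. Let $y_1:E_j\to Y_{a,a+1}$ be the projection of $y$. Complete $y_1$ and the identity of $Y_{a,a}$ to a morphism from the triangle on $(f_j,\pi y)$ to the AR triangle
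$$Y_{a+1,a+1}\to Y_{a,a+1}\to Y_{a,a}\to.$$
The resulting map $v:E_{j+1}\to Y_{a+1,a+1}$ satisfies the hypothesis of $(*)$, up to isomorphisms. So $vt$ is a cone map for some $t$. Also $\iota v=y_1f_j=\iota\pi y''$, whence $v=\pi y''$ by (3). Taking $y'=y''t$ proves the claim.

Lift $u$ to $\tilde u:Z^d\to Y_{0,n}$. For bad $i\le n$, Lemma 3.1 gives $g_i=uw_i$. Apply the claim $n-i$ times, starting from $\tilde uw_i$. We obtain maps $z_i:E_n\to Z^d$ and $y^{(i)}:E_n\to Y_{n-i,n}$ with
$$\tilde uz_i=\iota^{\,n-i}y^{(i)},\qquad \pi y^{(i)}\ne0.$$
By (3), the elements $\tilde uz_i$ have nonzero leading terms in distinct layers of the filtration of $(E_n,Y_{0,n})$ by the subspaces $(E_n,Y_{a,n})$. So the $z_i$ are linearly independent. The number of bad $i\le n$ is thus at most $d\langle E_n,Z\rangle$, which is bounded independently of $n$.

*Step 5: averaging.* Let $\rho_i(Z)$ be the rank of $(Z,h_i)$. By Step 4 and (4), for large $i$ we have $\rho_i(Z)\le1$, and $\rho_i(Z)=0$ unless $Z$ lies in $\mathcal T$ and has quasi-top $X_i$. The same holds for $Z[1]$. The long exact sequence gives
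$$\langle Z,X_i\rangle=\rho_i(Z)+\rho_i(Z[1])+\langle Z,E_i\rangle-\langle Z,E_{i+1}\rangle.$$
Sum over $0\le i<nm$, divide by $n$, and let $n\to\infty$. This gives (6). ∎

We note two consequences.

**(I1)** If $X$ and $Y$ are cones of balanced maps, every nonzero non-isomorphism $X\to Y$ is an AR class. Indeed, the identity of $X$ and its AR class already account for the right side of (6) with $Z=X$.

**(I2)** Flat components have complexity at most two. Indeed, there are balanced maps $\tau E_0\to E_1\to E_0$. Their cones are periodic, so $\langle\bar A,\tau^nE_0\rangle=O(|n|)$.

**Corollary 3.3.** *In the setting of §2.4, suppose that $\mathcal E=\operatorname{Ext}^*(\bar A,\bar A)$ has depth at least three over $R$. Then every infinite component has tree class $A_\infty$.*

*Proof.* In class $\tilde D_n$ or $\tilde E_n$, Lemma 2.1 gives a simple module of complexity at most two, contradicting the depth assumption.

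Suppose that $\Theta$ is flat, with $X$ as in Theorem 3.2. By (I2) and prime avoidance, choose a homogeneous $\mathcal E$-regular $\xi$ that vanishes at a point of $V(X)$ and at only finitely many points of $V(\Theta)$. The cone $K$ of $\xi_{\bar A}$ lies in $\mathcal B_\Theta$ and has a nonzero map to a shift of $X$. By (6), $K$ has a nonzero periodic summand. In large degrees, $\operatorname{Ext}^*(K,\bar A)$ is a shift of $\mathcal E/\xi\mathcal E$. So $\mathcal E/\xi\mathcal E$ has a submodule of Krull dimension one, although its depth is at least two. ∎

## 4. Proof of Theorem A

We may assume that $A$ is connected and has a non-periodic component $\Theta_0$ of class other than $A_\infty$. We use §2.4 with $R=\operatorname{Sym}HH^2(A)$. Write $P(S)$ and $I(S)$ for the projective cover and injective hull of a simple module $S$.

**Lemma 4.1.** *Every periodic $M$ satisfies $M[2]\cong M$, and hence $\tau M\cong\nu M$. No simple module is periodic. Every non-periodic component is $\mathbb ZA_\infty$ or flat.*

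*Proof.* A linear form $\xi$ not vanishing anywhere on the finite set $V(M)$ gives $M\cong M[2]$.

If $S$ is simple and periodic, then $\operatorname{rad}P(S)\cong I(S)/S$ has top $\nu S$ and socle $\nu^{-1}S$. The same holds for every $\nu^iS$. So the quiver of $A$ is an oriented cycle, and $A$ is representation-finite, a contradiction.

If $M$ is non-periodic, the image of $R$ in $\operatorname{Ext}^*(M,M)$ has Krull dimension at least two. Thus $\langle M,M[2n]\rangle\ge n+1$. Taking $n$ divisible by the order of $\nu$, we see that Lemma 2.1(3) excludes $\tilde D_n$ and $\tilde E_n$. ∎

So $\Theta_0$ is flat, and $\dim V(\Theta_0)\le1$ by (I2). Choose a point in the support of the cone of a balanced map in $\Theta_0$. Choose $\xi\in HH^2(A)$ whose hyperplane $H=\{\xi=0\}$ contains this point and meets $V(\Theta_0)$ in a finite set.

Let $\mathcal X$ be the set of isomorphism classes of modules $X$ such that

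* $X$ is the cone of a balanced map in a flat component $\Theta$ with $V(\Theta)\cap H$ finite, and
* $V(X)\cap H\ne\emptyset$.

This set is nonempty and closed under $\tau^{\pm1}$ and shifts.

For simple $S$, the class $\xi_S\in\operatorname{Ext}^1(\Omega S,S)$ gives an exact sequence of modules
$$0\to S\to K_S\to\operatorname{rad}P(S)\to0.\tag{7}$$
Stably, $K_S$ is the cone of $\xi:S[-2]\to S$, so $V(K_S)=V(S)\cap H$. By (5), inequality (6) applies to the summands of $K_S$ and to every tube meeting $\mathcal X$.

The module $K_S$ is not injective, since $S$ is not periodic. It has the same length as $I(S)$, so its socle is not simple. Hence
$$\operatorname{soc}K_S\cong S\oplus\nu^{-1}S.\tag{8}$$

**Lemma 4.2.** *For $X\in\mathcal X$, the number $\mu_X$ of indecomposable summands of $K_S$ with quasi-top $X$ equals $\langle S,X\rangle$.*

*Proof.* The map $\xi_X$ is not invertible. By (I1), it annihilates all maps from shifts of $S$. So there is an exact sequence
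$$0\to(S[-1],X)\to(K_S,X)\to(S,X)\to0.$$
The left term maps into $(K_S,X)^\infty$, so (4) gives $\mu_X\le\langle S,X\rangle$. Summing over $\mathcal X$ and using (6),
$$2\sum_X\langle S,X\rangle=\sum_X\langle K_S,X\rangle\le2\sum_X\mu_X.$$
Thus equality holds for every $X$. ∎

Call $S$ *visible* if it occurs in the socle of some $X\in\mathcal X$. By Serre duality, the simple modules in the top of any $X\in\mathcal X$ are visible.

**Lemma 4.3.** *If $S$ is visible, one of the following holds.*

1. *$K_S=X\oplus X'$, with non-isomorphic $X,X'\in\mathcal X$. Both have socle $S$, and (7) embeds both in $P(S)$.*
2. *$K_S=X\in\mathcal X$. Its socle is $S\oplus S'$ with $S'\not\cong S$, and $K_{S'}\cong X$.*
3. *There is an almost split sequence $0\to\tau X\to K_S\to X\to0$ with $X\in\mathcal X$.*

*Proof.* By Lemma 4.2, $K_S$ has a summand in a tube meeting $\mathcal X$. In particular, (7) does not split. By (8), $K_S$ has at most two indecomposable summands. Socle length is additive over quasi-composition factors, by (3).

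If $K_S$ is indecomposable, it therefore has quasi-length one or two. Quasi-length two gives case 3. In quasi-length one, Lemma 4.2 gives $\langle S,X\rangle=1$. Applying Lemma 4.2 and (8) to the other simple module $S'$ in the socle gives $K_{S'}\cong X$. This is case 2.

Now let $K_S=K_1\oplus K_2$. Both summands have simple socle, so we may assume $K_1\in\mathcal X$. Put $P=P(S)$. Since $\operatorname{rad}P$ is indecomposable and (7) does not split, $S$ maps nontrivially to both summands. So both embed in $P$, with
$$K_1+K_2=\operatorname{rad}P,\qquad K_1\cap K_2=\operatorname{soc}P.$$
Put $L_i=K_i/\operatorname{soc}P$, which is nonzero. The standard almost split sequence is
$$0\to\operatorname{rad}P\to P\oplus L_1\oplus L_2\to P/\operatorname{soc}P\to0.$$
Let $\Theta$ be the component of $\operatorname{rad}P$, and let $c\ge2$ be its complexity. The function
$$e(M)=\lim_{n\to\infty}n^{-c}\sum_{i=1}^n\langle M,\bar A[i]\rangle$$
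is positive and $\tau$-invariant on $\Theta$. It is additive, because on a given mesh $\langle-,\bar A[i]\rangle$ is additive for all but finitely many $i$.

The kernel $K_1$ of $\operatorname{rad}P\to L_2$ is periodic. Hence $e(L_2)=e(\operatorname{rad}P)$, and then also $e(L_1)=e(\operatorname{rad}P)$. This is impossible in $\mathbb ZA_\infty$, so $\Theta$ is flat.

The module $\operatorname{rad}P$ is not a leaf, and $L_1\oplus L_2$ has at most three summands. So some $L_i$ is indecomposable, and its $e$-value shows that it is not a leaf. Therefore one of the maps
$$\operatorname{rad}P\to L_1,\qquad L_2\to P/\operatorname{soc}P$$
is balanced. Both have cone $K_2[1]$, so $K_2$ is periodic by Theorem 3.2. Now $V(\Theta)\cap H=V(K_S)$ is finite and contains $V(K_2)$. Hence $K_2\in\mathcal X$. Finally $K_1\not\cong K_2$ by Lemma 4.2. ∎

In cases 1 and 2 we have
$$K_S\cong\bigoplus_{X\in\mathcal X}X^{\langle S,X\rangle}.\tag{9}$$

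**Lemma 4.4.** *If case 3 occurs, then $A$ is tame.*

*Proof.* Let $S$ and $X$ be as in case 3. By Lemma 4.2 and (8), $\operatorname{soc}X=S$, and $X$ is the only member of $\mathcal X$ with $S$ in its socle. Since $\operatorname{soc}\tau X=\nu S$, (8) gives $\nu^2S\cong S$. Hence $\tau^2X\cong X$.

The irreducible map $K_S\to X$ does not factor through $\Omega S$, so it is nonzero on $S$. Thus $\tau X$ embeds in $\operatorname{rad}P(S)$ with quotient $X/S$. Since $P(S)/\tau X\cong\mathbb SX$, we get
$$\operatorname{top}\mathbb SX\cong S,\qquad \operatorname{rad}\mathbb SX\cong X/\operatorname{soc}X.\tag{10}$$

Let $S'$ be a simple submodule of $\mathbb SX$, so that $\langle X,S'\rangle>0$. We claim that $S'$ also falls under case 3. The long exact sequences express both $\langle S,K_{S'}[1]\rangle$ and $\langle K_S,S'\rangle$ as
$$\dim\operatorname{coker}\bigl(\xi:(S,S'[-1])\to(S,S'[1])\bigr)+\dim\ker\bigl(\xi:(S,S')\to(S,S'[2])\bigr).$$
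If (9) held for $S'$, then Serre duality and $\tau^2X\cong X\cong X[2]$ would give
$$\langle S,K_{S'}[1]\rangle=\langle S',X[-1]\rangle=\langle\tau X,S'\rangle.$$
But $\langle K_S,S'\rangle=\langle\tau X,S'\rangle+\langle X,S'\rangle$ is larger. This proves the claim.

By induction, the preceding statements apply to all terms $Y_n=\mathbb S^nX$ of a periodic sequence. By (10), the $Y_n$ have simple tops and a common length $l\ge2$. There are maps $Y_n\to Y_{n+1}$ with simple kernel and image $\operatorname{rad}Y_{n+1}$. It follows that the $Y_n$ are uniserial and that the composite $Y_0\to Y_{l-1}$ has simple image.

Hence $\operatorname{soc}Y_{l-1}\cong\operatorname{top}Y_0\cong\operatorname{soc}Y_1$, so $Y_{l-1}\cong Y_1=\mathbb SY_0$. The composite has the form $Y_0\to\operatorname{top}Y_0\to\mathbb SY_0$, and it is stably nonzero by Serre duality. By (I1), a composite of two non-isomorphisms in $\mathcal X$ is stably zero. Therefore $l=2$.

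So $K_S$ has length four and a top of length two. As (7) does not split, $P(S)$ has radical layers of lengths $1,2,1$. The same holds for all the simple modules $\nu^i\operatorname{soc}Y_n$. This set of simple modules is closed under $\nu$ and under taking composition factors of projective covers. Since $A$ is connected, it contains every simple module.

Thus $A/\operatorname{soc}A$ has radical square zero, and every vertex of its separated quiver has valence two. That quiver is a union of Euclidean diagrams of type $\tilde A$, so $A$ is tame. ∎

**End of the proof of Theorem A.** Assume that case 3 does not occur. If $S$ is visible, then by (7) and (9) so is every simple module in the top of $\operatorname{rad}P(S)$. Visibility is also invariant under $\nu$. Hence all simple modules are visible, and $\mathcal X$ is finite.

Let $\sigma(X)$ be the set of simple modules in $\operatorname{soc}X$. By Lemma 4.3, the distinct sets $\sigma(X)$ partition the simple modules. Each singleton arises from exactly two members of $\mathcal X$, and each pair from exactly one.

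Put $P_X=\bigoplus_{S\in\sigma(X)}P(S)$. The maps $X\subseteq K_S\to P(S)$ combine to a map $X\to P_X$. It is injective in case 1. It is also injective in case 2, where its two components have non-isomorphic simple kernels. Comparing socle lengths shows that it is an injective hull, so $P_X/X\cong X[1]$. Define
$$d_X:P_{X[-1]}\twoheadrightarrow X\hookrightarrow P_X.$$
Then $d_{X[1]}d_X=0$. By (7) and (9), the components of the $d_X$ with target $P(S)$ map jointly onto $\operatorname{rad}P(S)$. So the $d_X$ and the idempotents of the $P(S)$ generate the basic algebra $\operatorname{End}_A(\bigoplus_SP(S))$.

This algebra is therefore a quotient of the following quiver algebra.

* The vertices are the sets $\sigma(X)$.
* Each $X\in\mathcal X$ gives an ordinary arrow $d_X:\sigma(X[-1])\to\sigma(X)$.
* Each two-element vertex carries a special loop $\varepsilon$, which maps to the projection onto one of its two projectives.
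* The relations are $\varepsilon^2=\varepsilon$ and $d_{X[1]}d_X=0$.

Two arrows start and two arrows end at each vertex. Each ordinary arrow has, on each side, exactly one continuation that is not a zero relation. The zero relations involve no special loops. This is a clannish algebra, possibly infinite-dimensional. By Crawley-Boevey's classification [CB], its indecomposable modules of each dimension lie in finitely many one-parameter families. Hence $A$ is tame. ∎

**Proof of the Corollary.** We use Gulliksen's finiteness theorem [Gu], in its form for associative rings [AS]:

> Let $\Lambda$ be a noetherian $k$-algebra of finite global dimension, and let $I$ be generated by a central regular sequence of length $c$, with $A=\Lambda/I$ finite-dimensional. Then $\operatorname{Ext}_A^*(\bar A,\bar A)$ is finite over the algebra generated by the $c$ classes in $HH^2(A)$ defined by the extension $\Lambda/I^2$.

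Apply this to $\Lambda=U(\mathfrak g)$ and the elements $x^p-x^{[p]}-\chi(x)^p$, with $x$ running through a basis of $\mathfrak g$. The algebra $U_\chi(\mathfrak g)$ is Frobenius, with Nakayama automorphism $x\mapsto x\pm\operatorname{tr}(\operatorname{ad}x)$ of order dividing $p$ [FSt]. So Theorem A applies. ∎

The same argument applies to the small quantum group and its Borel subalgebra. They are quotients of the De Concini–Kac algebras by central regular sequences. Those algebras have finite global dimension, because they have filtrations whose associated graded algebras are localized skew polynomial rings [DK, D1]. The Nakayama automorphism of a finite-dimensional Hopf algebra has finite order [FMS].

## 5. Proof of Theorem B

### 5.1. Algebras with a semisimple group action

Let a connected semisimple group $G$ act rationally on $A$ by algebra automorphisms. A maximal torus $T$ grades $A$. We consider modules graded by $X(T)\otimes\mathbb Q$ and write $M\{\mu\}$ for a grading shift.

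We use the standard facts on graded modules ([GG], [K1, §5]). Graded indecomposables stay indecomposable when the grading is forgotten. Their gradings are unique up to isomorphism and shift. The translate $\tau$ and almost split sequences lift to the graded category.

Consider the following condition.

* **(G)** For every non-projective graded $M$ there is a homological functor $F$, from the graded stable category to finite-dimensional vector spaces, such that $F(M)\ne0$ and, for each graded $N$, $F(\tau^nN)=0$ for $|n|\gg0$.

It implies that a graded periodic indecomposable $Z$ satisfies
$$\tau^mZ\cong Z\{\mu\}\quad\text{for some }m>0\text{ and }\mu\ne0.\tag{11}$$

**Theorem 5.1.** *Assume (P1), (P2) and (G). Every non-periodic component is $\mathbb ZA_\infty$ or $\mathbb Z\tilde A_{12}$. The latter requires a factor of $G$ of type $A_1$.*

*Proof.* Write ${}^gM$ for the twist of $M$ by $g\in G$. The subgroup $G_M=\{g:{}^gM\cong M\}$ is constructible, hence closed. It permutes the finitely many neighbours of $M$. So its identity component $G_M^\circ$ is constant on components. It is also invariant under shifts.

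If $T\subseteq G_M$, then $M$ is gradable. Indeed, the algebraic group of pairs $(t,\phi)\in T\times GL(M)$ with $\phi(am)=t(a)\phi(m)$ maps onto $T$. It contains a torus mapping onto $T$ with finite kernel, and the weights of this torus grade $M$.

Let $\Theta$ be non-periodic of class other than $A_\infty$. We first prove that
$$G_M=G\qquad\text{for all }M\in\Theta.\tag{12}$$
For $\tilde D_n$ and $\tilde E_n$ this follows from Lemma 2.1(2), since a connected group fixes the isomorphism class of each indecomposable projective. So suppose that $\Theta$ is flat, and let $X$ be the cone of a balanced map $E\to N$.

*(a) We have $G_X^\circ\subseteq G_N$.* For each $g\in G_X$, twisting gives a map ${}^gN\to X$ that completes an irreducible map to a triangle. By Lemma 3.1, of any two such maps one factors through the other. If these ${}^gN$ formed infinitely many isomorphism classes, there would be arbitrarily long chains of non-isomorphisms between indecomposables of dimension $\dim N$ with nonzero composite. This contradicts the Harada–Sai lemma.

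*(b) The subgroup $G_X$ is parabolic of codimension at most one.* The orbit of $X$ under $GL(X)\times G$ in the scheme of module structures is smooth. Its tangent space maps onto a subspace of $\operatorname{Ext}^1(X,X)$ of dimension $\dim G/G_X$. Each class in this subspace extends to a second-order deformation, so its square is zero. It is therefore a non-isomorphism $X\to X[1]$. By (I1), $\dim G/G_X\le1$.

If $G/G_X$ is a curve, it is rational and homogeneous. It is not $\mathbb A^1$ or $\mathbb G_m$, since their automorphism groups are solvable and $G$ is perfect. So it is $\mathbb P^1$, and $G$ has a factor of type $A_1$.

*(c) For each $g\in G$, some shift of ${}^gX$ receives a nonzero map from a module in $\Theta$.* Root subgroups generate $G$, so there is a morphism $\gamma:\mathbb A^1\to G$ with $\gamma(0)=1$ and $\gamma(1)=g$. It gives an $A[t]$-module $\mathbf X$, finite free over $k[t]$, with fibres ${}^{\gamma(c)}X$. For an $A$-module $L$, let $\operatorname{rk}(L)$ be the rank of $\operatorname{Ext}^1_A(L,\mathbf X)$ over $k[t]$. Then
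$$\operatorname{rk}(L)=\min_c\dim\operatorname{Ext}^1(L,{}^{\gamma(c)}X)=\lim_{n\to\infty}\tfrac1n\dim\operatorname{Ext}^1(L,\mathbf X/t^n\mathbf X).$$
In particular $\operatorname{rk}(\bar A)>0$.

The module $\mathbf X/t^n\mathbf X$ is an iterated extension of copies of $X$. Each of its non-projective indecomposable summands therefore lies in $\mathcal B_\Theta$ and has a nonzero map to a shift of $X$. By (6), these summands lie in the finitely many tubes $\mathcal T[j]$, where $\mathcal T$ is the tube of $X$.

Choose a finite sum $L$ of shifts of modules in $\Theta$ such that $\operatorname{Ext}^1(L,Y)\ne0$ for all quasi-simples $Y$ of these tubes. Over quasi-composition factors, $\dim\operatorname{Ext}^1(L,-)$ is additive and $\dim\operatorname{Ext}^1(\bar A,-)$ is subadditive. So $\operatorname{rk}(\bar A)\le C\operatorname{rk}(L)$ for some constant $C$. Hence $\operatorname{rk}(L)>0$, and $\operatorname{Ext}^1(L,{}^gX)\ne0$.

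*(d) Proof of (12).* After twisting $\Theta$, we may assume that $G_X$ contains a Borel subgroup $B\supseteq T$. By (a), all modules of $\Theta$ are $B$-stable, and hence gradable. Let $X'$ be the twist of $X$ by a representative of the longest element of the Weyl group. It is stable under the opposite Borel subgroup $B^-$, so it too is gradable.

By (c), there is a stably nonzero graded map $M\to Z$, where $M\in\Theta$ and $Z$ is a shift of $X'$. Factoring through the left almost split map of $M$ if necessary, we may assume that $M$ is not a leaf. By (11) and the finite dimensionality of Hom spaces, there are no stably nonzero graded maps $\tau^nM\to Z$ for large $n$.

Take a path of graded balanced maps from $\tau^nM$ to $M$. One of these maps does not induce an isomorphism on graded stable maps into $Z$. Its cone $Y$ has a nonzero map to a shift of $Z$. By Serre duality and (6), a shift of $X'$ lies in the tube of $Y$. Using (a) for $Y$, we get
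$$B^-\subseteq G_{X'}^\circ=G_Y^\circ\subseteq G_M.$$
Since $B$ and $B^-$ generate $G$, this proves (12).

*(e) Conclusion.* Call a graded module *centred* if the sum of its weights is zero. An indecomposable $M$ with $G_M=G$ has a unique centred grading up to isomorphism. It is the only grading for which $M$ is graded isomorphic to all its twists by $N_G(T)$. Hence $\tau^{\pm1}M$ is centred whenever $M$ is.

If $\Theta$ is flat and $G$ has no factor of type $A_1$, then $G_X=G$ by (b). The centred grading of $X$ then contradicts (11). This proves the last assertion of the theorem.

Now suppose that $\Theta\ne\mathbb Z\tilde A_{12}$, so that $\Theta$ has no multiple arrows. The middle term of a graded almost split sequence with centred ends is isomorphic to its twists by $N_G(T)$. Its non-projective summands are pairwise non-isomorphic as ungraded modules, so by (12) each is centred. Thus the centred gradings lift $\Theta$ isomorphically to a graded component.

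In class $\tilde D_n$ or $\tilde E_n$, condition (G) now gives a nonzero subadditive function $\dim F$ with finite support. This contradicts Lemma 2.1(1).

In the flat case, take a graded balanced map $f$ between centred modules, with cone $X$. Each $\tau^nf$ is represented by an irreducible monomorphism with cokernel $\tau^nX$, or by an irreducible epimorphism with kernel $\Omega\tau^nX$. That cokernel or kernel is centred. By (11), one of $X\{i\mu\}$ and $(\Omega X)\{i\mu\}$ is therefore centred for every integer $i$. This is impossible, since $\mu\neq0$. ∎

### 5.2. Verification of the hypotheses

Let $U$ be as in Theorem B. In the quantum case, let $u=U_\zeta(G_0)$. This is a normal Hopf subalgebra of $U$ with quotient $D=\operatorname{Dist}(G_r)$.

**The action.** In the classical case, take $A=U$ with the conjugation action of $[G,G]$.

In the quantum case, the simple $U$-modules extend to $U_\zeta(\mathfrak g)$, and one of them, the Steinberg module $\mathrm{St}$, is projective over $U$ [D2]. So
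$$P=\mathrm{St}^*\otimes\mathrm{St}\otimes\bar U$$
is a $U_\zeta(\mathfrak g)$-module that is a projective generator for $U$. Through the quantum Frobenius morphism, $\operatorname{End}_u(P)$ is a rational $G$-algebra. So is its subalgebra $\operatorname{End}_U(P)=\operatorname{End}_u(P)^{G_r}$. Take $A=\operatorname{End}_U(P)^{\rm op}$. The Morita equivalence respects the weight gradings, after rescaling by $\ell$. We may therefore check the remaining conditions on $U$.

**Condition (G).** Let $M$ be a non-projective graded indecomposable. On a homogeneous component of degree $\mu$, the semisimple toral subalgebra of $U$ acts through characters $\mu+\lambda$. Each value of $\lambda$ defines a direct summand of $M$, so only one occurs. After a grading shift, $M$ is thus a $G_rT$-module or its quantum analogue.

By Cline–Parshall–Scott [CPS] and Drupieski [D1], such a module is projective if and only if it is projective over every root subalgebra $U_\alpha$. So $M$ is not projective over some $U_\alpha$. This is a truncated polynomial algebra whose generators have as weights positive multiples of $\alpha$.

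Let $F$ be the functor of graded stable $U_\alpha$-homomorphisms from a grading shift of $k$, chosen so that $F(M)\ne0$. The weights of $\Omega^n_{U_\alpha}k$ are of the form $j\alpha$ with $|j|\ge|n|$. Hence $F(\Omega^nN)=0$ for $|n|\gg0$.

An integral of $U^*$ is a homogeneous Frobenius form on $U$. It has weight zero, because the weights of $U$ are symmetric under negation. The Nakayama automorphism has finite order [FMS]. So $\tau^m\cong\Omega^{2m}$ on graded modules for some $m>0$, and (G) follows.

**Condition (P1).** Section 2.4 applies to $\operatorname{Dist}(G_r)$ by Friedlander–Suslin [FS], and to $u$ by the end of §4. These algebras therefore satisfy both (P1) and (P2). It remains to treat $U_\zeta(G_r)$ with $r\ge1$.

Let $M$ be non-projective. If $M|_u$ is not projective, induce a suitable periodic $u$-module to $U$. Otherwise, $-\otimes M$ and $\operatorname{Hom}_u(M,-)$ are exact adjoint functors between $D$-modules and $U$-modules. So for $D$-modules $Y$,
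$$\underline{\operatorname{Hom}}_U(Y\otimes M,M)\cong\underline{\operatorname{Hom}}_D(Y,\operatorname{End}_uM).$$
Taking $Y=k$ shows that $\operatorname{End}_uM$ is not projective. Hence the right side is nonzero for some periodic $Y$, and then $Y\otimes M$ is periodic. This proves (P1).

**Condition (P2).** First let $k=\overline{\mathbb F}_p$. All $\tau^nM$ are defined over one finite field. If their dimensions are bounded, they form finitely many isomorphism classes. So (P2) holds.

Theorem 5.1 now applies in the classical case, for $r=0$, and over $\overline{\mathbb F}_p$. By [K1, §4], a block with a Kronecker component has radical cube zero, and the heart of each indecomposable projective has the form $S\oplus S$ with $S$ simple. A block with these properties is tame, and its components are tubes and Kronecker components. This proves Theorem B in these cases.

**Arbitrary fields for $r\ge1$.** Every block of $U_\zeta(G_r)$ has the form $B_0\otimes k$, with $B_0$ a block over $\overline{\mathbb F}_p$. Suppose that it has an infinite component of class other than $A_\infty$. Then $B_0$ is representation-infinite. By (P1) and §2.2, the block has a module $Z\cong\tau Z$ and an indecomposable $N$ such that

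* $\langle Z,N\rangle>0$,
* $\langle Z,N'\rangle\le\langle Z,N\rangle$ for every indecomposable summand $N'$ of $\vartheta N$, and
* $\tau^mN\not\cong N$, where $m=(\dim Z)!$.

Fix the dimensions of the finitely many modules involved. These conditions are then first-order conditions on the matrices defining the modules. For almost split sequences, use the criterion that a non-split extension of $N$ by $\tau N$ is almost split if and only if every non-invertible endomorphism of $N$ lifts to its middle term. By model completeness of algebraically closed fields, such modules also exist for $B_0$.

The tubes containing summands of $Z$ or $Z[1]$ have rank dividing $m$, so $N$ lies in none of them. By (1), $\langle Z,-\rangle$ is additive on the component of $N$. It has a positive local maximum at $N$, so this component does not have class $A_\infty$.

By the case already proved, the root system is $A_1$ and $B_0$ has a Kronecker component. The resulting description of the projective modules is preserved by extension of scalars. This completes the proof of Theorem B. ∎
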